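# The Maximal Quantum Capacity That Magic Can Provide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu and Jaffe showed that a magic environment can give the discrete beam splitter a positive quantum capacity. Their bounds place the best rate per environmental qudit between a constant and $\log d$, where $d$ is the local dimension. We determine this rate to within three qubits for all but an $O(d^{-1/2})$ fraction of beam splitters: it lies between $\frac12\log d-3$ and $\frac12\log d$. For every nontrivial beam splitter it is of order $\log d$. We also bound the capacity for any environment by half of its magic, and show that the factor $\frac12$ is optimal. Finally, we prove that the best rate is asymptotic to $\frac12\log d$ if and only if the height of the splitting ratio, as a fraction modulo $d$, tends to infinity.

## I. Introduction

Stabilizer states and Clifford circuits underlie much of quantum error correction, and they can be simulated efficiently on a classical computer. States outside this framework are called magic. Magic is best known as a resource for computation, but it also plays a role in communication.

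Bu, Gu, and Jaffe introduced a discrete beam splitter for qudits of prime dimension $d$ [1]. Bu and Jaffe studied the channel obtained by fixing the state $\sigma$ at one input [2]. They proved that its quantum capacity $Q$ vanishes for stabilizer environments. They also found that $k$ suitable magic qudits give $Q\ge ck$, with $c=\frac12$ for unbalanced and $c\approx0.0178$ for balanced beam splitters. Their upper bound is $Q\le MRM(\sigma)$, where the magic measure $MRM$ equals $k\log d$ in these examples. They asked which magic states achieve the maximal capacity.

Several works have followed. Sun and Jin extended the constructions to other couplings (see the account in [5]). Xiong et al. bounded the private capacity by $2MRM(\sigma)$ for pure $\sigma$ [3], and showed that magic can superactivate the quantum capacity [4]. Most recently, Xiong, Kim, Zhao, and Fei characterized the pure environments with $Q>0$, and found a family whose capacity is of order $d^{-3}$ [5]. To our knowledge, no rate per qudit obtained in this line of work grows with $d$. A gap of order $\log d$ between the lower and upper bounds has therefore remained.

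In this work we close that gap. The main results are as follows.

1. One magic qudit can provide a capacity of order $\log d$ for every nontrivial beam splitter, and at least $\frac12\log d-3$ for almost all of them.

2. Every environment satisfies $Q\le\frac12MRM(\sigma)$, and the constant is optimal. This follows from a stronger bound that is additive and continuous in $\sigma$.

3. The exceptions are arithmetic. The best rate per qudit is $(\frac12-o(1))\log d$ exactly when the height of the splitting ratio diverges. For the best beam splitter in dimension $d$, it is $\frac12\log d-o(1)$.

Our upper bounds use quantum versions of entropic sumset inequalities. Such inequalities were proposed in [6], and Goodarzi proved submodularity, Ruzsa triangle, and Plünnecke–Ruzsa inequalities for quantum convolution [7]. We need a variant with a reference system and dependent summands, which we derive from strong subadditivity for commuting conditional expectations [8]. Our estimate for dilates adapts a classical argument [9,10]. A similar dependence on arithmetic is known for interference channels [9,11] and for sum-difference exponents [10].

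## II. Basic Framework

Let $d$ be an odd prime. Logarithms are to base 2, and $S$ denotes von Neumann or Shannon entropy. The one-qudit Weyl operators are $w(p,q)=\omega^{-2^{-1}pq}\mathsf Z^p\mathsf X^q$, where $\omega=e^{2\pi i/d}$, $\mathsf X|k\rangle=|k+1\rangle$, and $\mathsf Z|k\rangle=\omega^k|k\rangle$. Their tensor products on $n$ qudits are written $w(\xi)$, with $\xi\in V^n=\mathbb Z_d^{2n}$.

The modified relative entropy of magic is
$$MRM(\sigma)=\min_\tau D(\sigma\|\tau),$$
where $\tau$ runs over the normalized projectors onto stabilizer codes, including the whole space. This is the measure used in Appendix C of [2] and in [3,4].

**Discrete beam splitter [1].** Let $s,t\in\mathbb Z_d$ satisfy $s^2+t^2=1$. We always assume that they are nontrivial, meaning $st\neq0$. For $x,y\in\mathbb Z_d^n$, set
$$U_{s,t}|x,y\rangle=|sx+ty\rangle_B\,|-tx+sy\rangle_E .$$
For an input $\rho$ and an environment $\sigma$, let $\tau_B$ and $\tau_E$ be the marginals of $U_{s,t}(\rho\otimes\sigma)U_{s,t}^\dagger$. The channel is $\Lambda_\sigma(\rho)=\tau_B$.

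The quantum capacity is the regularized coherent information [12],
$$Q(\Lambda_\sigma)=\sup_N\frac1N\max_\rho I_c(\rho,\Lambda_{\sigma^{\otimes N}}).$$
For pure $\sigma$ we have $I_c=S(\tau_B)-S(\tau_E)$. We write $P$ for the private capacity.

Let $Q_n$ be the maximum of $I_c(\rho,\Lambda_\sigma)$ over all $n$-qudit inputs and pure $n$-qudit environments. The maximal capacity per qudit is
$$Q_*:=\sup_{n,\sigma}\frac{Q(\Lambda_\sigma)}n=\sup_n\frac{Q_n}n. \tag{1}$$
The equality holds because coherent information is convex in the channel. Thus $Q_*$ is the passive environment-assisted capacity [13] of the beam splitter.

**Splitting ratio and height.** The splitting ratio is $\lambda=t^2/s^2\in\mathbb Z_d\setminus\{0,-1\}$. Its height is
$$H=\min\{\max(|p|,|q|):\ (p,q)\in\mathbb Z^2\setminus\{0\},\ p\equiv\lambda q \bmod d\}.$$
By definition, $(x,y)\mapsto x-\lambda y$ is injective on $\{0,\dots,H-1\}^2$. In particular $H\le\sqrt d$. The case $H=1$ is exactly the balanced case $s^2=t^2$.

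## III. Main results

We begin with an environment consisting of one qudit.

**Theorem 1 (One magic qudit provides order $\log d$ qubits).**

(a) *If $H\ge2$, then $Q_1\ge\left(\frac12-\frac1{4\ln H}\right)\log d-2.1$.*

(b) *If $H\ge d^{1/4}$, then $Q_1\ge\frac12\log d-3$. There are at least $d-5$ nontrivial pairs $(s,t)$, and at most $8\sqrt d$ of them violate this hypothesis.*

(c) *There are universal constants $c,C>0$ such that every nontrivial pair satisfies*
$$Q_1\ge\max\left\{c\log d,\ \tfrac18\log d-C\sqrt{\log d}\right\}.$$

The proof is in Appendix B. The idea is simplest when $H$ is close to $\sqrt d$. After rescaling the basis labels, the beam splitter sends $(x,y)$ to $(x-\lambda y,\,x+y)$. Take the environment to be the uniform superposition over $\{0,\dots,H-1\}$, and the input to be the uniform mixture over the same set. The receiver then sees $H^2$ equally likely values, while the discarded output takes fewer than $2H$ values. Hence $I_c\ge\log H-1$.

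For smaller $H$, this construction occupies little of the output space. We remedy this by taking several copies and compressing them with a random stabilizer measurement. The next result is an analogue of the leftover hash lemma [14] for the beam splitter.

**Theorem 2 (Magic environments can be compressed).** *Let $\tau_B,\tau_E$ be the outputs for an input and a pure environment on $k$ qudits. For $1\le n\le k$,*
$$Q_n\ge-\operatorname{Tr}\left[\tau_B\log(\tau_B+d^{-n}I)\right]-S(\tau_E). \tag{2}$$
*Consequently,*
$$\frac{Q_*}{\log d}=\sup\left(1-\frac{S(\tau_E)}{S(\tau_B)}\right), \tag{3}$$
*where the supremum is over all inputs and pure environments, on any number of qudits, with $S(\tau_B)>0$.*

This is also proved in Appendix B.

We turn to upper bounds. For an $n$-qudit state $\sigma$, define
$$\Delta(\sigma)=S\Big(\mathbb E_{\xi\in V^n}\,W_\xi(\sigma\otimes\sigma)W_\xi^\dagger\Big)-n\log d-S(\sigma),\qquad W_\xi=w(s^2\xi)\otimes w(t^2\xi). \tag{4}$$
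This is the entropy gained under a self-convolution of $\sigma$, in the spirit of the quantum doubling constant of [6]. It is additive on tensor products and, unlike $MRM$, continuous.

**Theorem 3 (Half of the magic bounds the quantum capacity).** *Every state $\sigma$, pure or mixed, satisfies*
$$Q(\Lambda_\sigma)\le\tfrac12\Delta(\sigma),\qquad P(\Lambda_\sigma)\le\Delta(\sigma),\qquad \Delta(\sigma)\le MRM(\sigma).$$
*In particular, $Q_*\le\frac12\log d$.*

The proof is in Appendix C.

To compare with [2], let $\sigma_k$ be any Clifford image of $|\mathrm{magic}\rangle^{\otimes k}|0\rangle^{\otimes(n-k)}$, where $|\mathrm{magic}\rangle$ attains $Q_1$. Clifford unitaries on the environment preserve the capacity (Appendix A), and coherent information adds on product inputs. Also $MRM(\sigma_k)\le k\log d$. For $H\ge d^{1/4}$, Theorems 1 and 3 therefore give
$$k\left(\tfrac12\log d-3\right)\le Q(\Lambda_{\sigma_k})\le\tfrac k2\log d. \tag{5}$$
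The corresponding bounds in [2] are $k/2$ and $k\log d$. Equation (5) also shows that no smaller universal constant can replace $\frac12$ in $Q\le\frac12MRM$.

**Example.** Let $|\sigma\rangle=\sum_{y=0}^{m-1}\alpha_y|y\rangle$ with $m\le H$, and put $p_y=|\alpha_y|^2$. We show in Appendix C that
$$S(p)-\log\Big(1+\frac{m-1}H\Big)\le Q(\Lambda_\sigma)\le\tfrac12\Delta(\sigma)\le S(p). \tag{6}$$
This determines the regularized capacity, up to a vanishing error, whenever $m=o(H)$. For the state $(|0\rangle+|1\rangle)/\sqrt2$ of [2] and $H\geq 2$, we obtain $1-1/H\le Q\le1$.

Some hypothesis on $H$ is necessary in Theorem 1(b). The next result shows this even for environments entangled over arbitrarily many qudits.

**Theorem 4 (Small height limits the quantum capacity).** *If $H\ge2$, then*
$$\frac12-\frac1{4\ln H}\le\frac{Q_*}{\log d}\le\frac12-\frac1{500H^{12}}. \tag{7}$$
*If $H=1$, then $\frac18\le Q_*/\log d\le\frac25$. Hence, along any sequence of beam splitters, $Q_*/\log d\to\frac12$ if and only if $H\to\infty$.*

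The proof is in Appendix D.

Finally, we consider a code whose codewords are combs. It is a discrete relative of the Gottesman–Kitaev–Preskill codes that Wang and Jiang used for the bosonic beam splitter [15].

**Theorem 5 (Comb codes approach the upper bound).** *If $\lambda\equiv a$ for a positive integer $a$ with $2a^2\le d$, then $H=a$ and*
$$\frac{Q_*}{\log d}\ge\frac12-\frac3{\sqrt H}. \tag{8}$$
*Moreover, as $d\to\infty$ through the primes,*
$$\max_{s,t}Q_*=\tfrac12\log d-O(d^{-1/10}\log d).$$

The proof is in Appendix E. It follows that a general upper bound in (7) cannot have more than an inverse-polynomial gap in $H$.

## IV. Conclusion and future work

We have determined the maximal quantum capacity of almost every discrete beam splitter up to an additive constant, and its order of growth for all of them. We have also found the optimal constant in the magic bound, and identified the beam splitters for which the rate is asymptotic to $\frac12\log d$.

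Several questions remain. We do not know $Q_*$ exactly for any fixed beam splitter, and in the balanced case the leading constant is only confined to $[\frac18,\frac25]$. The exponent 12 in (7) has not been optimized. The environments in Theorem 1 come in general from an averaging argument, so explicit choices would be useful. It would also be interesting to find the maximal private capacity.

## Appendix A: Properties of the discrete beam splitter

**Clifford covariance.** The beam splitter satisfies [1,2]
$$U_{s,t}\big(w(\xi)\otimes w(\eta)\big)U_{s,t}^\dagger=w(s\xi+t\eta)\otimes w(-t\xi+s\eta). \tag{A1}$$
For each symplectic matrix $M$ there is a unitary $C_M$ with $C_Mw(\xi)C_M^\dagger=w(M\xi)$. Every Clifford unitary has the form $w(\eta)C_M$, up to a phase [16].

By (A1), $C_M\otimes C_M$ commutes with $U_{s,t}$ up to a phase. A Weyl operator on the environment only conjugates each output by a Weyl operator. Hence a Clifford unitary on $\sigma$ preserves the capacity.

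**Rescaled labels.** Write the input label as $sx$, the environment label as $-ty$, and the output labels as $s^2b$ and $-st\,e$. In these labels the beam splitter is
$$|x,y\rangle\mapsto|b,e\rangle=|x-\lambda y,\ x+y\rangle. \tag{A2}$$

**Lemma 6.** *Let $x,y$ be independent $\mathbb Z_d^k$-valued random variables. In the rescaled labels, let $\rho$ be diagonal with the law of $x$, and let $\sigma$ be any pure state whose diagonal is the law of $y$. Then $\tau_B$ and $\tau_E$ are diagonal, with the laws of $x-\lambda y$ and $x+y$.*

*Proof.* For fixed $x$, each output label determines $y$. Tracing out either output therefore removes all cross terms. Now average over $x$. ∎

**Entropy of linear forms.** Put $\ell=n\log d$. Let $\Omega$ be a state of $m$ registers $X_1,\dots,X_m$, each consisting of $n$ qudits. We identify a formal linear combination $\sum_ic_iX_i$, called a form, with the vector $c\in\mathbb Z_d^m$.

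For a subspace $\mathcal A\subseteq\mathbb Z_d^m$, let $\mathcal T_{\mathcal A}$ be the average of the conjugations by Weyl operators with labels in $\mathcal A^\perp\otimes V^n$. This channel fixes the Weyl operators with labels in $\mathcal A\otimes V^n$ and annihilates all others. Hence $\mathcal T_{\mathcal A}\mathcal T_{\mathcal B}=\mathcal T_{\mathcal A\cap\mathcal B}$. Define
$$h(\mathcal A)=S(\mathcal T_{\mathcal A}\Omega)+(2\dim\mathcal A-m)\ell.$$

For a list of forms, $h$ is evaluated on their span. It is thus unchanged when a form is multiplied by a nonzero scalar. Unused registers are completely depolarized and do not affect $h$. We call lists of forms *independent* if they involve disjoint sets of registers that are in a product state.

**Lemma 7.** *The function $h$ vanishes on the zero subspace, is additive on independent lists, and is monotone under inclusion. It is also submodular:*
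$$h(\mathcal A)+h(\mathcal B)\ge h(\mathcal A+\mathcal B)+h(\mathcal A\cap\mathcal B).$$

*Proof.* The first two claims follow from the definition.

If $\mathcal A\subseteq\mathcal B$, then $\mathcal T_{\mathcal A}\Omega$ is a mixture of $d^{2n(\dim\mathcal B-\dim\mathcal A)}$ unitary conjugates of $\mathcal T_{\mathcal B}\Omega$. Hence
$$S(\mathcal T_{\mathcal A}\Omega)\le S(\mathcal T_{\mathcal B}\Omega)+2\ell(\dim\mathcal B-\dim\mathcal A),$$
which is monotonicity.

Every state $\Omega'$ satisfies $D(\Omega'\|\mathcal T_{\mathcal A}\Omega')=S(\mathcal T_{\mathcal A}\Omega')-S(\Omega')$. Take $\Omega'=\mathcal T_{\mathcal A+\mathcal B}\Omega$ and apply $\mathcal T_{\mathcal B}$ to both arguments. Data processing gives
$$S(\mathcal T_{\mathcal A}\Omega)-S(\mathcal T_{\mathcal A+\mathcal B}\Omega)\ge S(\mathcal T_{\mathcal A\cap\mathcal B}\Omega)-S(\mathcal T_{\mathcal B}\Omega).$$
This is submodularity, since the dimension terms cancel. ∎

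Let $R$ be a list of $r\ge0$ registers, and set $I(R:F)=h(R)+h(F)-h(R,F)$. If two further registers $X,Y$ enter the beam splitter, then (A1) gives
$$\begin{aligned}h(R)&=S(R)+r\ell,\\ h(R,sX+tY)&=S(RB)+(r+1)\ell,\\ h(R,-tX+sY)&=S(RE)+(r+1)\ell.\end{aligned}\tag{A3}$$
Put $N=-(s/t)Y$. The forms for $B$ and $E$ are then proportional to $X-\lambda N$ and $X+N$. By (A3), their mutual informations with $R$ are the usual $I(R:B)$ and $I(R:E)$.

Parts (c) and (d) of the next lemma are versions of the Kaimanovich–Vershik and Ruzsa inequalities. Given Lemma 7, the classical proofs apply.

**Lemma 8.**

(a) *If $F_1,F_2$ are independent, then $h(F_1+F_2)\ge h(F_1)$.*

(b) *If $F_2$ is independent of $(R,F_1)$, then $I(R:F_1+F_2)\le I(R:F_1)$.*

(c) *If $(R,F_1)$, $F_2$, $F_3$ are independent, then*
$$h(R,F_1+F_2+F_3)-h(R,F_1+F_2)\le h(F_2+F_3)-h(F_2).$$

(d) *If $F_3$ is independent of $(F_1,F_2)$, then*
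$$h(F_1-F_2)\le h(F_1-F_3)+h(F_3-F_2)-h(F_3).$$

*Proof.* For (a), we have
$$h(F_1)+h(F_2)=h(F_1+F_2,F_2)\le h(F_1+F_2)+h(F_2).$$
For the other parts, apply submodularity and monotonicity to the following spans.

| | $\mathcal A$ | $\mathcal B$ | $\mathcal A+\mathcal B$ | contained in $\mathcal A\cap\mathcal B$ |
|---|---|---|---|---|
| (b) | $R,\,F_1+F_2$ | $F_1,F_2$ | $R,F_1,F_2$ | $F_1+F_2$ |
| (c) | $R,\,F_1+F_2,\,F_3$ | $R,\,F_1,\,F_2+F_3$ | $R,F_1,F_2,F_3$ | $R,\,F_1+F_2+F_3$ |
| (d) | $F_1-F_3,\,F_3-F_2$ | $F_1,F_2$ | $F_1,F_2,F_3$ | $F_1-F_2$ |

Then split the independent terms and cancel. In (d), also use $h(\mathcal A)\le h(F_1-F_3)+h(F_3-F_2)$. ∎

## Appendix B: Compression and lower bounds on the capacity

**Proof of Theorem 2.** Purify the input by a system $R$. Choose a symplectic matrix $M$ on $k$ qudits uniformly at random, and apply $C_M$ to both the input and the environment. By Clifford covariance, this conjugates each output by $C_M$.

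Now measure the last $k-n$ qudits of the input and of the environment in the computational basis. Given the outcomes, the remaining input and environment are in a product state, and the environment is pure. Their coherent information is therefore at most $Q_n$.

The beam splitter acts on each pair of qudits by permuting the computational basis. We may thus equivalently measure the last $k-n$ qudits of $B$ and of $E$. Call these outcomes $u$ and $v$, and the unmeasured parts $B_1$ and $E_1$. Averaging over the outcomes gives, for each $M$,
$$Q_n\ge S(B_1|uv)-S(E_1|uv).$$

The state on $RBE$ is pure. So is the state on $RBE_1$ given $v$, when only $E$ has been measured. Hence
$$\begin{aligned}S(B_1|u)-S(B_1|uv)&=I(B_1:v|u)\le I(RB:v)\\&=S(\tau_E)-S(E_1|v)\le S(\tau_E)-S(E_1|uv).\end{aligned}$$
Combining the last two displays,
$$Q_n\ge S(B_1|u)-S(\tau_E)\ge S(\mathcal P_M\tau_B)-(k-n)\log d-S(\tau_E). \tag{B1}$$
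Here $\mathcal P_M$ is the pinching that applies $C_M$, dephases the last $k-n$ qudits, and undoes $C_M$.

This pinching keeps the Weyl operators in a subspace of dimension $k+n$ and annihilates the others. The symplectic group is transitive on nonzero labels. Each nonidentity Weyl operator therefore survives with probability
$$\alpha=\frac{d^{k+n}-1}{d^{2k}-1}\le d^{n-k}.$$
For every state $\tau$, it follows that
$$\mathbb E_M\mathcal P_M\tau=\alpha\tau+(1-\alpha)d^{-k}I\le d^{n-k}(\tau+d^{-n}I).$$

For invertible $\tau$ we have $S(\mathcal P_M\tau)=-\operatorname{Tr}[\tau\log\mathcal P_M\tau]$. Operator concavity and operator monotonicity of the logarithm give
$$\mathbb E_MS(\mathcal P_M\tau)\ge(k-n)\log d-\operatorname{Tr}[\tau\log(\tau+d^{-n}I)].$$
This extends to all $\tau$ by continuity. Averaging (B1) over $M$ proves (2).

To prove (3), fix an input and a pure environment, with output entropies $S_B>0$ and $S_E$. Take $m=\lceil n\log d/S_B\rceil$ copies. They contain at least $n$ qudits, because $mS_B\ge n\log d$.

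Draw an eigenvector of $\tau_B^{\otimes m}$ with probability equal to its eigenvalue $\mu$, and set $J=-\log\mu$. Then $J$ has mean $mS_B$ and variance $m\nu$, where $\nu$ depends only on the spectrum of $\tau_B$. Moreover,
$$-\log(\mu+d^{-n})\ge\min(J,n\log d)-1\ge n\log d-|J-mS_B|-1.$$
Thus (2) yields
$$Q_n\ge\Big(1-\frac{S_E}{S_B}\Big)n\log d-1-S_E-\sqrt{m\nu}. \tag{B2}$$
Dividing by $n$ and letting $n\to\infty$ proves "$\ge$" in (3). The reverse inequality follows from (1), since $S_B\le n\log d$ on $n$ qudits. ∎

**Proof of Theorem 1.** If $x,y$ are independent and uniform on $\{0,\dots,L-1\}$, then
$$S(x+y)\le\log L+\tfrac12\log e. \tag{B3}$$
To see this, let $\theta,\theta'$ be independent and uniform on $[0,1)$. The entropy of the integer $x+y$ equals the differential entropy of $x+y+\theta$. This is at most the differential entropy of the triangular variable $(x+\theta)+(y+\theta')$, which is $\log L+\frac12\log e$. Reduction modulo $d$ cannot increase the entropy.

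*(a)* Let $k=\lceil\log d/(2\log H)\rceil$, so that $H^{k-1}<\sqrt d\le H^k$. Put
$$L_1=\dots=L_{k-1}=H,\qquad L_k=\lceil\sqrt d/H^{k-1}\rceil\le H.$$
Then $\prod_iL_i=z\sqrt d$ with $1\le z<2$.

Apply Lemma 6 with $x,y$ uniform on $\prod_i\{0,\dots,L_i-1\}$. By the definition of $H$, the state $\tau_B$ is uniform on $z^2d$ labels. By (B3), $S(\tau_E)\le\log(z\sqrt d)+\frac k2\log e$. Equation (2) with $n=1$ now gives
$$Q_1\ge\tfrac12\log d-\log(z+z^{-1})-\tfrac k2\log e\ge\tfrac12\log d-\log\tfrac52-\tfrac k2\log e. \tag{B4}$$
Part (a) follows from $k\le1+\log d/(2\log H)$ and $\log\frac52+\frac12\log e<2.1$.

*(b)* If $H\ge d^{1/4}$, then $k\le2$ in (B4), and $\log\frac52+\log e<3$.

A ratio of smaller height equals $p/q$ with $1\le|p|<d^{1/4}$ and $1\le q<d^{1/4}$. There are at most $2\sqrt d$ such ratios. Each determines $s^2=(1+\lambda)^{-1}$ and $t^2$, and hence at most four pairs $(s,t)$. The circle $s^2+t^2=1$ has $d\pm1$ points, of which four are trivial.

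*(c)* Apply Lemma 6 to independent bits $x,y$, each equal to 1 with probability $\frac1{16}$. The spectrum of $\tau_E$ is $(225,30,1)/256$, so
$$S_E=8-\tfrac1{256}(225\log225+30\log30)<0.558.$$
If $H=1$, the spectrum of $\tau_B$ is $(226,15,15)/256$, so
$$S_B=8-\tfrac1{256}(226\log226+30\log15)>0.638.$$
If $H\ge2$, the spectrum of $\tau_B$ is $(225,15,15,1)/256$, which has larger entropy. In both cases,
$$S_B-S_E>0.08,\qquad 1-S_E/S_B>\tfrac18. \tag{B5}$$

These spectra do not depend on $d$. Hence (B2) gives $Q_1\ge\frac18\log d-C\sqrt{\log d}$ with a universal $C$. Together with $Q_1>0.08$, this gives $Q_1\ge c\log d$. ∎

## Appendix C: The magic bound

**Proof of Theorem 3.** We first show that, for any joint state of the input and a reference $R$,
$$I(R:B)-I(R:E)\le\Delta(\sigma). \tag{C1}$$

Embed $R$ in a list of registers. Let $X$ be the input, and let $Y,Y'$ be independent copies of $\sigma$, with associated forms $N,N'$. The form $N'-\lambda N$ is proportional to $s^2Y'-t^2Y$, whose orthogonal complement is spanned by $s^2Y+t^2Y'$. Thus (4) reads
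$$\Delta(\sigma)=h(N'-\lambda N)-h(N). \tag{C2}$$

Set $F=X-\lambda N+N'$. By Lemma 8(b), $I(R:F)\le I(R:X+N')=I(R:E)$. On the other hand,
$$I(R:B)-I(R:F)=\big[h(X-\lambda N)-h(F)\big]+\big[h(R,F)-h(R,X-\lambda N)\big].$$
The first bracket is nonpositive by Lemma 8(a). The second is at most $\Delta(\sigma)$, by Lemma 8(c) with $(F_1,F_2,F_3)=(X,-\lambda N,N')$. This proves (C1).

Let $E'$ purify $\sigma$, so that $EE'$ is the full complementary output. If $R$ purifies the input, then
$$2I_c=I(R:B)-I(R:EE')\le I(R:B)-I(R:E)\le\Delta(\sigma).$$
For classical $R$, the same inequalities bound the private information $I(R:B)-I(R:EE')$ by $\Delta(\sigma)$. Since $\Delta$ is additive, both bounds survive regularization [12].

Finally, suppose that $\sigma$ is supported on a stabilizer code with $r$ generators and projector $\Pi$. The operator $W_\xi$ moves the support of $\Pi\otimes\Pi$ to one of $d^r$ subspaces, determined by the syndrome of $\xi$. Each has dimension $d^{2(n-r)}$. The averaged state in (4) therefore has rank at most $d^{2n-r}$, and
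$$\Delta(\sigma)\le(n-r)\log d-S(\sigma)=D\big(\sigma\,\|\,\Pi/d^{n-r}\big).$$
Codes that do not support $\sigma$ give infinite relative entropy. Hence $\Delta(\sigma)\le MRM(\sigma)$. ∎

**Proof of the Example.** The diagonal of the averaged state in (4) is the law of $(y+s^2q,\ y'+t^2q)$. Here $y,y'$ have law $p$, the variable $q$ is uniform, and all three are independent. This law has entropy
$$\log d+S(s^2y'-t^2y)\le\log d+2S(p).$$
Dephasing cannot lower entropy, so $\Delta(\sigma)\le2S(p)$.

In the rescaled labels, $\sigma$ is supported on an arithmetic progression with $m$ terms. Take the input to be the uniform mixture over a progression with the same step and $H$ terms. Lemma 6 gives $S(\tau_B)=\log H+S(p)$ and $S(\tau_E)\le\log(H+m-1)$, which proves (6). For $p=(\frac12,\frac12)$, the exact value is $S(\tau_E)=\log H+1/H$. ∎

## Appendix D: Discrete beam splitters of small height

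**Lemma 9.** *Let $Z,Z'$ be independent copies of a form, and let $K=5+12\lfloor\log H\rfloor$. Then*
$$h(Z-\lambda Z')-h(Z)\le K\,[h(Z+Z')-h(Z)].$$

*Proof.* Let $Z''$ be a third independent copy. For nonzero $a\in\mathbb Z_d$, put
$$f(a)=h(Z-aZ')-h(Z)\ge0,\qquad\delta=f(-1).$$
Scaling and exchanging the copies gives $f(a^{-1})=f(a)$. Lemma 8(d), applied to $(Z,\,abZ',\,aZ'')$, gives $f(ab)\le f(a)+f(b)$.

Next apply Lemma 8(d) to $(Z-aZ',\,Z',\,-Z'')$, and then Lemma 8(c) to $(-aZ',\,Z,\,Z'')$. This gives
$$h(Z-(a+1)Z')\le h(Z-aZ'+Z'')+\delta\le h(Z-aZ')+2\delta.$$
Thus $f(a+1)\le f(a)+2\delta$ whenever $a$ and $a+1$ are nonzero.

It follows that $f(1)\le2\delta$ and $f(2)\le4\delta$. Hence $f(2a)$ and $f(2a+1)$ are at most $f(a)+6\delta$. Induction on the binary expansion yields
$$f(a)\le(2+6\lfloor\log a\rfloor)\delta\qquad(1\le a<d).$$
Write $\lambda=\pm p/q$ with $1\le p,q\le H$. Then $f(\lambda)\le\delta+f(p)+f(q)\le K\delta$. ∎

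**Proof of Theorem 4.** For $H\ge2$, take $x,y$ uniform on $\{0,\dots,H-1\}$ in Lemma 6. Then $S_B=2\log H$, and (B3) together with (3) gives the lower bound in (7). For $H=1$, the lower bound follows from (B5) and (3).

For the upper bounds, by (1) it suffices to consider a pure $n$-qudit environment and an input $\rho$ with $G:=S_B-S_E>0$. By (A3),
$$h(N)=\ell,\qquad h(X)=\ell+S(\rho),\qquad h(X+N)=\ell+S_E.$$
We use three inequalities:
$$S(\rho)\ge G,\qquad S_E\le\ell-G,\qquad 2G\le h(N'-\lambda N)-\ell. \tag{D1}$$
The first holds for any coherent information. The second is $S_B\le\ell$. The third follows from Theorem 3 and (C2).

*Balanced case.* Here $\lambda=1$. Lemma 8(d), applied to $(N',N,-X)$, gives $h(N'-N)\le2h(X+N)-h(X)$. By (D1),
$$2G\le2S_E-S(\rho)\le2\ell-3G.$$
Hence $G\le\frac25\ell$.

*General case.* Write $G=(\frac12-\varepsilon)\ell$, where $\varepsilon\ge0$ by Theorem 3. Let $Z_k=N_1+\dots+N_k$ be a sum of independent copies of $N$. Put $T_j=h(Z_{2^j})-\ell$, so that $T_0=0$. We bound $T_K$ from both sides.

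By Lemma 8(c), applied to $(Z_k,X,N_{k+1})$, and by (D1),
$$h(X+Z_{k+1})-h(X+Z_k)\le S_E-S(\rho)\le2\varepsilon\ell.$$
Also $h(Z_k)\le h(X+Z_k)$ and $S_E\le(\frac12+\varepsilon)\ell$. Therefore
$$T_K\le\left(\tfrac12+(2^{K+1}-1)\varepsilon\right)\ell. \tag{D2}$$

In the other direction, take $Z=Z_{2^j}$. By (D1), Lemma 8(a), and Lemma 9,
$$2G\le h(Z-\lambda Z')-\ell\le T_j+K(T_{j+1}-T_j).$$
Equivalently, $2G-T_{j+1}\le(1-1/K)(2G-T_j)$. Iterating $K$ times gives
$$T_K\ge(1-e^{-1})\,2G\ge0.632\,(1-2\varepsilon)\ell. \tag{D3}$$

Comparing (D2) with (D3), we obtain
$$0.132\le(2^{K+1}+0.264)\,\varepsilon\le65H^{12}\varepsilon.$$
Hence $\varepsilon\ge1/(500H^{12})$. ∎

## Appendix E: Comb codes

**Proof of Theorem 5.** Suppose that $p\equiv aq$ with $|p|,|q|<a$. Then $|p-aq|<d$, so $p=aq$, which forces $p=q=0$. Thus $H=a$. The bound (8) is trivial for $a\le36$, so assume $a>36$.

We work in the labels (A2), with $L=\lceil\sqrt a\rceil$. Take
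$$|\sigma\rangle=\frac1{\sqrt{a+1}}\sum_{y=0}^a|y\rangle,\qquad|\psi_j\rangle=\frac1{\sqrt L}\sum_{u=0}^{L-1}|j+au\rangle,\qquad\rho=\frac1a\sum_{j=0}^{a-1}|\psi_j\rangle\langle\psi_j|.$$
With $v=y-u$, the output for $\psi_j$ is
$$\frac1{\sqrt{(a+1)L}}\sum_v|j-av\rangle_B\,|\phi_{j,v}\rangle_E,\qquad|\phi_{j,v}\rangle=\sum_{\substack{0\le u<L\\0\le u+v\le a}}|j+v+(a+1)u\rangle .$$
The labels of $B$ lie in $[-a^2,aL)$, and those of $E$ lie in $[0,a(a+1))$. Both intervals contain at most $d$ integers, so we may treat the labels as integers.

*The receiver's entropy.* The label of $B$ is congruent to $j$ modulo $a$. The states of $B$ for different $j$ thus have orthogonal supports. For fixed $j$, the state of $E$ is block diagonal in the residue of its label modulo $a+1$. This residue is $j+y-u$, which is uniformly distributed. For fixed $j$, the two outputs therefore have equal entropy, at least $\log(a+1)$. Hence
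$$S_B\ge\log a+\log(a+1). \tag{E1}$$

*The discarded entropy.* Let $\Pi$ project onto the span of the $a+1$ orthonormal combs
$$|c_r\rangle=\frac1{\sqrt L}\sum_{u=0}^{L-1}|r+(a+1)u\rangle,\qquad0\le r\le a.$$
If $0\le v\le a+1-L$, then $\phi_{j,v}$ has all $L$ terms, and $0\le j+v\le2a$. So $\phi_{j,v}/\sqrt L$ is one of these combs, possibly shifted by one tooth. Its overlap with that comb is at least $1-1/L$. These values of $v$ have total probability $1-(L-1)/(a+1)$. It follows that
$$\eta:=1-\operatorname{Tr}[\Pi\tau_E]\le\frac{L-1}{a+1}+\frac2L\le\frac3{\sqrt a}=:\eta_0<\frac12 .$$

The binary entropy satisfies $h_2(\eta)\le\eta_0\log(e/\eta_0)\le\frac12\eta_0\log a$. Both $\Pi$ and $\tau_E$ are supported on the labels in $[0,a(a+1))$. Pinching by $\Pi$ therefore gives
$$S_E\le h_2(\eta)+(1-\eta)\log(a+1)+\eta\log\big(a(a+1)\big)\le\log(a+1)+\frac{9\log a}{2\sqrt a}. \tag{E2}$$
From (E1) and (E2),
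$$\frac{S_E}{S_B}\le\frac12+\frac1a+\frac9{4\sqrt a}\le\frac12+\frac3{\sqrt a}.$$
Equation (3) now proves (8).

*Choice of the beam splitter.* Let $m=\lfloor d^{1/10}\rfloor$, and consider
$$a\in\{m^2,\ (m+1)^2,\ (m^2+m+1)^2\}.$$
For large $d$, all three values satisfy $2a^2\le d$. The identity
$$(m^2+1)\big((m+1)^2+1\big)=(m^2+m+1)^2+1$$
shows that $a+1$ is a nonzero square modulo $d$ for at least one of them.

For that value, choose $s$ with $s^2=(a+1)^{-1}$, and set $t=s\sqrt a$. This pair is nontrivial and has $\lambda=a$. By (8) and Theorem 3,
$$\tfrac12\log d-\frac{3\log d}m\le\max_{s,t}Q_*\le\tfrac12\log d .\qquad∎$$
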